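\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathbf U}
\newcommand{\bS}{\mathbb S}
\newcommand{\bK}{\mathbb K}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tM}{\widetilde M}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\cl}[1]{[\overline{Z_{#1}}]}
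\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\numberwithin{equation}{section}
\title[Stabilization of Lagrangian cycles]
{Stabilization of Lagrangian Cycles and the Enveloping Superalgebra $U(\mathfrak{gl}_{m|n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yang has identified the top Borel--Moore homology of mixed Steinberg varieties with certain finite-dimensional quotients of $U(\mathfrak{gl}_{m|n})$. We prove that convolution of the top-dimensional components stabilizes as the rank grows. The limit realizes the whole modified enveloping superalgebra, with a basis of stable Lagrangian cycles, and $U(\mathfrak{gl}_{m|n})$ itself is generated by explicit sums of these cycles. We also prove the conjecture of Douglass and R\"ohrle on generalized Steinberg varieties for all reductive groups and all nilpotent orbits.
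\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Beilinson, Lusztig and MacPherson \cite{BLM} recovered the quantum group of $\mathfrak{gl}_m$ from the $q$-Schur algebras by adding large scalars to the matrices which index a basis. Ginzburg \cite{Gin} constructed the classical Schur algebras from Lagrangian cycles. His construction also stabilizes, through the surjections $S(m,r+m)\to S(m,r)$ given by the determinant \cite[Section~4.4]{CG}.

For $\mathfrak{gl}_{m|n}$, Du and Gu \cite{DG} carried out the procedure of \cite{BLM} algebraically, in the standard basis. Recently Yang \cite{Y} realized the Schur superalgebra $S(m|n,r)$ by convolution on mixed Steinberg varieties, with a basis of irreducible components. In \cite[Section~1.5]{Y} he asks for the Chevalley generators in this basis, and for a geometric stabilization which would produce $U(\mathfrak{gl}_{m|n})$ and not only its quotients. We solve both problems. Ginzburg's argument does not extend, since the Berezinian is not a polynomial, and the structure constants do vary with $r$ (Remark~\ref{rem:sharp}). No closed formula for them is available, since the classes of the components involve the local Euler obstructions of Schubert varieties.

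Douglass and R\"ohrle \cite[Conjecture~3.19]{DR2} predicted the top homology of generalized Steinberg varieties for any reductive group. They settled the cases of two regular or two zero orbits \cite{DR1}. The main theorem of \cite{Y} gives the case of $\mathrm{GL}_r$ with orbits that are zero or regular in each block. We prove the conjecture in general.

\subsection{Mixed Steinberg varieties and stable matrices}
Fix $m,n\ge0$ with $m+n>0$, and let $\U=U(\mathfrak{gl}_{m|n})$ over $\Q$. An index $i\le m$ is \emph{positive} and has $\widehat i=0$. An index $m<i\le m+n$ is \emph{negative} and has $\widehat i=1$. For $\gamma\in\mathbb N^{m+n}$ of sum $r$, let $E_\gamma$ be the variety of pairs $(x,F)$, where $F$ is a flag of type $\gamma$ in $\C^r$ and $x$ is a nilpotent operator which preserves $F$ and kills the positive subquotients. Let $U_\gamma\subset E_\gamma$ be the open set where $x$ is regular on each negative subquotient. Write $\N$ for the nilpotent cone, and put
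$$
\bS_{\gamma,\delta}=H^{\BM}_{\dim E_\gamma+\dim E_\delta}(E_\gamma\times_\N E_\delta;\Q),\qquad
\bS(r)=\bigoplus_{|\gamma|=|\delta|=r}\bS_{\gamma,\delta}.
$$
Let $\tM$ be the set of integer matrices $A=(a_{ij})$ of size $m+n$ with $a_{ij}\ge0$ for $i\ne j$ and $a_{ij}\le1$ for $\widehat i\ne\widehat j$. Such a matrix is \emph{admissible} if its diagonal is nonnegative. Its row and column sums are $\ro(A)$ and $\co(A)$. For admissible $A$, let $Z_A\subset E_{\ro(A)}\times_\N E_{\co(A)}$ be the locus where the two flags are in relative position $A$.

By \cite[Theorem~1]{Y}, the classes $\cl A$ with entry sum $r$ form a basis of $\bS(r)$, and each $\overline{Z_A}$ meets $U_{\ro(A)}\times U_{\co(A)}$ in a Lagrangian subvariety. Moreover, $\bS(r)$ is a superalgebra under convolution, and there is a surjection $\Psi:\U\to\bS(r)$ whose kernel is the annihilator of $(\Q^{m|n})^{\otimes r}$. We write $1_\gamma$ for the diagonal class of $E_\gamma$, so that $\Psi(E_{ii})=\sum_\gamma\gamma_i1_\gamma$.

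For $p$ and $q=(q_{m+1},\dots,q_{m+n})$ put
$$
A\sh{p,q}=A+\diag(p,\dots,p,q_{m+1},\dots,q_{m+n}),\qquad
\R=\Q[p,q]\bigl[(q_j+k)^{-1}\bigm| j>m,\ k\in\Z\bigr].
$$
For $\gamma\in\Z^{m+n}$ and $|i-j|=1$ put $\gamma^{ij}=\diag(\gamma)+E_{ij}-E_{jj}\in\tM$. Let $\dot\U$ be the modified form of $\U$, with one idempotent for each weight in $\Z^{m+n}$ (see Section~\ref{sec:limit}).

\subsection{Main results}

\begin{introthm}[Section~\ref{sec:limit}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $A,B\in\tM$ with $\co(A)=\ro(B)$. There are unique $f_{A,B}^C\in\R$, zero for almost all $C\in\tM$, such that
$$
\cl{A\sh{p,q}}*\cl{B\sh{p,q}}=\sum_Cf_{A,B}^C(p,q)\,\cl{C\sh{p,q}}
$$
whenever $p$ and all $q_j$ are sufficiently large even integers.
\item Let $\bK$ be the free $\R$-module on symbols $[A]$, $A\in\tM$. Put $[A][B]=\sum_Cf_{A,B}^C[C]$ if $\co(A)=\ro(B)$, and $[A][B]=0$ otherwise. Then $\bK$ is an associative superalgebra. For every $\varepsilon\in\Q\setminus\Z$, its specialization $\bK_\varepsilon$ at $p=-\varepsilon$, $q_j=\varepsilon$ is isomorphic to $\dot\U$.
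\item Let $\widehat\bK_\varepsilon$ be the algebra of formal sums $\sum c_A[A]$ having finitely many terms with any given $\ro(A)$ or $\co(A)$. There is an injective homomorphism $\U\to\widehat\bK_\varepsilon$ with
$$
E_{ii}\mapsto\sum_\gamma\gamma_i[\diag(\gamma)],\qquad
E_{ij}\mapsto\sum_\gamma(-1)^{(1-\widehat i)\gamma_i}(\gamma_j+\varepsilon)^{\widehat j}\,[\gamma^{ij}]\quad(|i-j|=1).
$$
\end{enumerate}
\end{introthm}

Neither the denominators nor the parity condition can be removed (Remark~\ref{rem:sharp}). The generators have an equally simple form for each $r$.

\begin{introthm}[Section~\ref{sec:chevalley}]\label{thm:chevalley}
For $\gamma\in\mathbb N^{m+n}$ and $|i-j|=1$ with $\gamma_j\ge1$,
$$
\Psi(E_{ij})*1_\gamma=(-1)^{(1-\widehat i)\gamma_i}\,\gamma_j^{\,\widehat j}\,\cl{\gamma^{ij}}.
$$
\end{introthm}

The two kinds of blocks stabilize for different reasons. In the positive blocks, a generic point of a component splits off a Jordan block, and this gives polynomial dependence on $p$. In the negative blocks, we prove that the relevant multiplicities are monotone in $q$ and bounded. Both facts come from positivity properties of immanants attached to the components of the Steinberg variety.

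Several ideas have antecedents. Reading off Weyl group elements from equivariant multiplicities goes back to Rossmann \cite{Ros}. Our immanants are analogues of the Kazhdan--Lusztig immanants, whose nonnegativity is due to Rhoades and Skandera \cite{RS}; see \cite{McN} for their products. Positivity of products through degeneration is familiar from Mirkovi\'c--Vilonen cycles \cite{BKN}. Proposition~\ref{prop:positive} is modelled on the multiplicativity of the dual semicanonical basis \cite{GLS}.

For the last result, let $G$ be any connected complex reductive group, with Weyl group $W$ and nilpotent cone $\N$. Let $\mathbf c=(P,\mathcal O)$ consist of a parabolic subgroup, with Levi factor $L$ and nilradical $\fn_P$, and a nilpotent orbit of $L$. Put
$$
E_{\mathbf c}=G\times^P(\overline{\mathcal O}+\fn_P),\qquad d_{\mathbf c}=\dim E_{\mathbf c}=\dim\mathcal O+2\dim\fn_P .
$$
Let $f_{\mathbf c}\in\Q W_L$ be a primitive idempotent for the Springer representation of $\mathcal O$ with the trivial local system, the regular orbit giving the trivial representation. Let $K_{\mathbf c}$ be the direct image of $\IC(E_{\mathbf c})$ on $\N$. The generalized Steinberg varieties of \cite{DR2} are the products $E_{\mathbf c}\times_\N E_{\mathbf c'}$.

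\begin{introthm}[Section~\ref{sec:DR}]\label{thm:DR}
The conjecture of Douglass and R\"ohrle holds: for all $\mathbf c,\mathbf c'$,
$$
H^{\BM}_{d_{\mathbf c}+d_{\mathbf c'}}(E_{\mathbf c}\times_\N E_{\mathbf c'};\Q)\simeq\Hom(K_{\mathbf c'},K_{\mathbf c})\simeq f_{\mathbf c}\,\Q W\,f_{\mathbf c'}.
$$
The first isomorphism is canonical. Hence, for any finite family of pairs $\mathbf c$, the sum of these homology groups is canonically an algebra, isomorphic to $\End_{\Q W}(\bigoplus_{\mathbf c}f_{\mathbf c}\Q W)$.
\end{introthm}

For the spaces $E_\gamma$ this product is convolution \cite[Proposition~A.2]{Y}. Theorem~\ref{thm:DR} needs no rational smoothness. Its proof rests on the work of Borho and MacPherson \cite{BM}, combined with a parity argument.

\subsection{Conventions and organization}
Except in Section~\ref{sec:DR}, $G=\mathrm{GL}_r(\C)$ and $W=\fS_r$. We write $T\subset\mathbf B$ for the diagonal and upper triangular subgroups, $\mathbf N$ for the unipotent radical of $\mathbf B$, $\fn$ for its Lie algebra, and $\B=G/\mathbf B$. Let $Z=T^*\B\times_\N T^*\B$, and let $Z_w$ be its component over the closure of $G\cdot(\mathbf B,w\mathbf B)$. Let $\kappa_0:H^{\BM}_{\rm top}(Z;\Q)\to\Q W$ be the algebra isomorphism of \cite[Section~3.4]{CG}, and put
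\begin{equation}\label{eq:C}
C_w=\kappa_0([Z_w])=\sum_yc_{w,y}\,y\ \in\ w+\sum_{y<w}\Z y .
\end{equation}
Thus $C_s=s-1$ for a simple reflection $s$. As in \cite{Y}, $\kappa=\tau\circ\kappa_0$, where $\tau(w)=\sgn(w)w$.

Section~\ref{sec:imm} studies the elements $C_w$. Section~\ref{sec:mult} proves that multiplicities stabilize, and Section~\ref{sec:env} deduces Theorems~\ref{thm:main} and~\ref{thm:chevalley}. Section~\ref{sec:DR} is independent of the others.

\subsection{Further work}
Our threshold for stabilization is explicit in the positive blocks but not in the negative ones, and an effective bound remains to be found. We also do not claim that the surjections $\bK_\varepsilon\simeq\dot\U\to\bS(r)$ send basis elements to basis elements.

\section{Conormal varieties and immanants}\label{sec:imm}

\subsection{Equivariant multiplicities}
Let $d=\dim\B$, let $\Delta$ be the product of the roots in $\fn$, and put
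$$
\X=\fn\times\B,\qquad Y=\{(x,F)\in\X\mid x\text{ preserves }F\}.
$$
Then $Z_w=G\times^{\mathbf B}Y_w$, where the $Y_w$ are the irreducible components of $Y$. They all have dimension $d$. The $T$-fixed points of $\X$ are the points $(0,y\mathbf B)$, which we denote by $y\in W$.

For a $T$-equivariant Chow class $c$ on $\X$, let $e_y(c)$ be its equivariant multiplicity, that is, $c|_y$ divided by the product of the weights of $T_y\X$. For the class of a subvariety, $e_y$ does not depend on the ambient space and is multiplicative in products. At a smooth point it is the inverse of the product of the tangent weights; see \cite{Ros} and \cite[Section~4]{Bri}. Put $\ch(c)=\sum_y\Delta\,e_y(c)\,y$.

Let $I,J\subset\{1,\dots,r\}$ both have $k$ elements. For $v\in\fS_{r-k}$ and $v'\in\fS_k$, let $v\times_{I,J}v'\in W$ map $J^c$ to $I^c$ with pattern $v$, and $J$ to $I$ with pattern $v'$. We extend this notation bilinearly. Let $L_I=\mathrm{GL}(\C^{I^c})\times\mathrm{GL}(\C^I)$. Shuffling a flag in $\C^{I^c}$ with a flag in $\C^I$, the latter at the steps in $J$, identifies the flag variety of $L_I$ with a subvariety $\B_J\subset\B$. Its $T$-fixed points are the $v\times_{I,J}v'$. Through $\B_J$ we regard $Y_v\times Y_{v'}$ as a subvariety of $Y$.

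\begin{lemma}\label{lem:ch}
\leavevmode
\begin{enumerate}
\item One has $\ch(Y_w)=C_w$.
\item The element $C_v\times_{I,J}C_{v'}$ lies in $\sum_w\mathbb N\,C_w$.
\item If $s$ is simple, then $C_ws=-C_w$ when $ws<w$, and $sC_w=-C_w$ when $sw<w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be a diagonal matrix with centralizer $L$, and put
$$
Y^h=\{(x,F)\in\X\mid h+x\text{ preserves }F\}.
$$
By the Jordan decomposition, $\mathbf N\times^{\mathbf N\cap L}(h+\fn_L)\to h+\fn$ is an isomorphism. For $x\in\fn_L$, a flag is preserved by $h+x$ if and only if it is preserved by $h$ and by $x$. Each component of $\B^h$ is a flag variety of $L$, and so carries a copy of the variety $Y$ of $L$. Hence, as a $T$-variety, a component $c$ of $Y^h$ is a product $(\fn/\fn_L)\times c'$, where $c'$ is a component of one of these copies. Thus $\dim c=d$ and $\Delta\,e_y(c)=\Delta_L\,e_y(c')$.

Dilation of $\fn$ by $t$ carries $Y^h$ to $Y^{th}$. The flat limit $\lim c$ as $t\to0$ is therefore an effective $d$-dimensional cycle on $Y$, and it has the same equivariant class as $c$.

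If $h$ is regular, then $c'$ is a point $y$ and $\ch(\lim c)=y$. The cycle $G\times^{\mathbf B}\lim c$ is the one which defines $\kappa_0^{-1}(y)$ in \cite[Section~3.4]{CG}. This proves (1). Now take $L=L_I$ and $c'=Y_v\times Y_{v'}$ over $\B_J$. By (1) for $L$, we get $\ch(\lim c)=C_v\times_{I,J}C_{v'}$, which proves (2).

If $ws<w$, then $Y_w$ is a union of fibers of the $\mathbb P^1$-bundle $\X\to\fn\times G/P_s$. Hence $e_{ys}(Y_w)=-e_y(Y_w)$. Exchanging the two factors of $Z$ gives the other half of (3).
\end{proof}

\begin{lemma}\label{lem:pos}
For real $s_1\le\dots\le s_r$ and $t_1\le\dots\le t_r$, one has
$$
\sum_yc_{w,y}\exp\Bigl(-\sum_as_{y(a)}t_a\Bigr)\ge0.
$$
\end{lemma}
\begin{proof}
By continuity and rescaling, we may assume that both sequences increase strictly and that the $t_a$ are integers. Then $\mathcal L=\bigotimes_a(F_a/F_{a-1})^{\otimes t_a}$ is ample on $\B$. Put $h=-\diag(s_1,\dots,s_r)$, so that all roots in $\fn$ are positive on $h$.

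Since $Y_w$ is projective over $\fn$, the higher cohomology of $\mathcal L^k$ on $Y_w$ vanishes for large $k$. The space $H^0(Y_w,\mathcal L^k)$ is a finite $\C[\fn]$-module, so its character converges at $\exp(h/k)$ to a nonnegative number. By the Lefschetz fixed point formula \cite[Section~5.11]{CG}, this number is
$$
\sum_y\exp\Bigl(-\sum_as_{y(a)}t_a\Bigr)\,\chi_y(\exp(h/k)),
$$
where the rational function $\chi_y$ is the character of the local ring of $Y_w$ at $y$. As $k\to\infty$, the quantity $k^{-d}\chi_y(\exp(h/k))$ tends to $e_y(Y_w)(h)$; see \cite{Ros} or \cite[Section~6.6]{CG}. This limit is $c_{w,y}/\Delta(h)$ by Lemma~\ref{lem:ch}, and $\Delta(h)>0$.
\end{proof}

\subsection{Stabilization of immanants}
Let $\alpha,\beta$ be compositions of $r$ with $k$ and $l$ parts. They cut $\{1,\dots,r\}$ into blocks. The $(i,j)$-entry of $\Mat_{\alpha,\beta}(y)$ counts the elements of block $j$ of $\beta$ which $y$ sends into block $i$ of $\alpha$.

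For integer $k\times l$ matrices, write $B\le A$ if their row and column sums agree and if the sum of $B$ over every northeast corner rectangle is at most that of $A$. It is equivalent to use southwest rectangles. This partial order is invariant under translation, and $\Mat_{\alpha,\beta}$ is monotone for the Bruhat order.

Let $\xi_{ij}$ be commuting variables, and consider the linear map
\begin{equation}\label{eq:spec}
\Q W\longrightarrow\Q[\xi_{ij}],\qquad y\longmapsto\xi^{\Mat_{\alpha,\beta}(y)}.
\end{equation}
By Lemma~\ref{lem:ch}(3), it kills $C_w$ unless $w$ is the shortest permutation with its matrix $A$. In that case we call the image $\Imm_A$. By \eqref{eq:C},
$$
\Imm_A\in\xi^A+\sum_{B<A}\Z\,\xi^B,
$$
so the $\Imm_A$ form a basis of $\Q[\xi_{ij}]$. Write $\xi^A=\sum_B\nu(A,B)\Imm_B$. The basis has two positivity properties.
\begin{itemize}
\item[(a)] Its structure constants lie in $\mathbb N$. Indeed, $\Imm_A\Imm_{A'}$ is the image under \eqref{eq:spec} of some $C_v\times_{I,J}C_{v'}$, where $I$ and $J$ meet the blocks in $\ro(A')$ and $\co(A')$ elements. Since $\xi_{ij}=\Imm_{E_{ij}}$, it follows that $\nu(A,B)\in\mathbb N$.
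\item[(b)] By Lemma~\ref{lem:pos}, every $\Imm_A$ is nonnegative on the set $\Omega$ of matrices $(e^{-s_it_j})$ with $s_1<\dots<s_k$ and $t_1<\dots<t_l$.
\end{itemize}
The set $\Omega$ is Zariski dense, since the functions $\exp(-\sum a_{ij}s_it_j)$ are analytic and linearly independent.

Let $\Gamma$ be a set of matrix positions whose rows and columns both increase strictly. Let $\Xi$ be the set of integer matrices which are nonnegative outside $\Gamma$. We regard $z\in\mathbb N^\Gamma$ as a matrix supported on $\Gamma$, and call $z$ large if all its coordinates are large.

\begin{proposition}\label{prop:imm}
For $A\in\Xi$, the set $\mathcal P=\{B\in\Xi\mid B\le A\}$ is finite. For all $B\in\Xi$, the integer $\nu(A+z,B+z)$ is independent of $z$ for large $z\in\mathbb N^\Gamma$.
\end{proposition}
\begin{proof}
If $(i,j)\notin\Gamma$, then the northeast or the southwest rectangle with corner $(i,j)$ misses $\Gamma$. This bounds the entries of $B\in\mathcal P$ outside $\Gamma$, and the row sums determine the others. So $\mathcal P$ is finite.

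For large $z$ and $B\in\mathcal P$, put $H_B(z)=\xi^{-z}\Imm_{B+z}$. These Laurent polynomials form a basis of the span of the $\xi^B$, $B\in\mathcal P$, and
\begin{equation}\label{eq:H}
\xi^B=H_B(z)+\sum_{B'<B}\nu(B+z,B'+z)\,H_{B'}(z).
\end{equation}
Suppose $z'\ge z$ coordinatewise. Applying (a) to $\xi^{z'-z}\Imm_{B+z}$ gives
$$
H_B(z)\in H_B(z')+\sum_{B'<B}\mathbb N\,H_{B'}(z').
$$
Hence the coefficients in \eqref{eq:H} are nondecreasing functions of $z$.

We show by induction on $B\in\mathcal P$ that these coefficients and $H_B(z)$ are constant for large $z$. Assume that $H_{B'}(z)=H_{B'}$ for all $B'<B$ and large $z$. Choose $g\in\Omega$ at which no $H_{B'}$ vanishes. By (b), $H_{B'}(g)>0$ and $H_B(z)(g)\ge0$. Evaluating \eqref{eq:H} at $g$ gives
$$
0\le\nu(B+z,B'+z)\le g^B/H_{B'}(g).
$$
A bounded nondecreasing integer function of $z$ attains its maximum at some $z_0$ and is constant for $z\ge z_0$. By \eqref{eq:H}, $H_B(z)$ is then eventually constant as well. Finally, $\nu(A+z,B+z)=0$ for $B\notin\mathcal P$.
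\end{proof}

\subsection{Restriction to a Levi subgroup}
Define $\res_{I,J}:\Q\fS_r\to\Q\fS_{r-k}\otimes\Q\fS_k$ by $v\times_{I,J}v'\mapsto v\otimes v'$, and $y\mapsto0$ if $y(J)\ne I$.

\begin{lemma}\label{lem:res}
The coefficient of $C_v\otimes C_{v'}$ in $\res_{I,J}(C_w)$ is zero unless $Y_v\times Y_{v'}\subset Y_w$. It is $\pm1$ if this inclusion holds and $Y_w$ is smooth at the generic point of $Y_v\times Y_{v'}$.
\end{lemma}
\begin{proof}
Put $L=L_I$, $d_L=\dim\B_J$ and $\rho=d-d_L$. Write $T=T_0\times T'$, where $T_0=\C^\times$ scales $\C^I$ and fixes $\C^{I^c}$. Let $u$ be the equivariant parameter of $T_0$. The subvariety $\X_J=\fn_L\times\B_J$ is a component of $\X^{T_0}$ of codimension $2\rho$, and its normal $T_0$-weights are $\pm1$.

Let $\iota$ be its inclusion, and consider the refined pullback in equivariant Chow groups \cite{EG}. Since $T_0$ acts trivially on $\X_J$,
$$
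\iota^![Y_w]=\sum_a\beta_au^a,\qquad\beta_a\in A^{T'}_{d_L-\rho+a}(Y_w\cap\X_J).
$$
The components of $Y\cap\X_J$ are the $Y_v\times Y_{v'}$, of dimension $d_L$. So $\beta_a=0$ for $a>\rho$, and $\beta_\rho=\sum n_{v,v'}[Y_v\times Y_{v'}]$, summed over the components contained in $Y_w$.

At a fixed point $y\in\X_J$, the multiplicity of $\iota^![Y_w]$ is $e_y(Y_w)$ times the product of the normal weights of $\X_J$. This equals $c_{w,y}\Delta_L^{-1}$ times the product of the $\rho$ normal weights of $\B_J$ in $\B$. The latter product has leading term $\pm u^\rho$, with a sign independent of $y$. Comparing coefficients of $u^\rho$ and using Lemma~\ref{lem:ch}(1) for $L$, we get
$$
\res_{I,J}(C_w)=\pm\sum n_{v,v'}\,C_v\otimes C_{v'}.
$$
In the smooth case, $Y_w\cap\X_J$ is the fixed locus of $T_0$ near the generic point of $Y_v\times Y_{v'}$, so it is smooth there. Then $\iota^![Y_w]$ is locally the Euler class of the excess bundle. This bundle has rank $\rho$ and $T_0$-weights $\pm1$, so $n_{v,v'}=\pm1$.
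\end{proof}

\section{Stabilization of multiplicities}\label{sec:mult}

\subsection{Components of mixed Steinberg varieties}
Let $W_\gamma=W_\gamma^+\times W_\gamma^-$ be the Young subgroup of $\gamma$, split into positive and negative blocks. Put $g_\gamma=|W_\gamma^+|$ and $b_\gamma=\sum_{i\le m}\binom{\gamma_i}2$. Let $\chi_\gamma$ be the character of $W_\gamma$ which is trivial on $W_\gamma^+$ and the sign on $W_\gamma^-$, and let $e_\gamma\in\Q W_\gamma$ be its idempotent.

Let $M_\gamma$ be the variety of flags of type $(\gamma_1,\dots,\gamma_m,1,\dots,1)$, and put $V_\gamma=T^*M_\gamma\times_{M_\gamma}\B\subset T^*\B$. Forgetting subspaces gives maps $V_\gamma\to T^*M_\gamma\xrightarrow{\varpi}E_\gamma$. Let $\mathsf P_\gamma$ be the class of $V_\gamma$ in $E_\gamma\times_\N T^*\B$, and let $\mathsf I_\gamma$ be its transpose. We use the following results of \cite{Y}.
\begin{itemize}
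\item[(Y1)] The map $\varpi$ is projective and an isomorphism over $U_\gamma$. Restriction to $U_\gamma\times U_\delta$ is injective on $\bS_{\gamma,\delta}$ \cite[Lemma~2.1 and Proposition~2.7]{Y}.
\item[(Y2)] One has $\mathsf P_\gamma*\mathsf I_\gamma=(-1)^{b_\gamma}g_\gamma1_\gamma$ \cite[Proposition~3.2]{Y}.
\item[(Y3)] There is an isomorphism $\Phi:\bS_{\gamma,\delta}\to e_\gamma\Q We_\delta$ with
$$
\Phi^{-1}(e_\gamma he_\delta)=(-1)^{b_\gamma}g_\delta^{-1}\,\mathsf P_\gamma*\kappa^{-1}(h)*\mathsf I_\delta\qquad(h\in\Q W)
$$
\cite[Proposition~3.4 and Theorem~3.8]{Y}. Let $t_\gamma=\bigotimes_iv_i^{\otimes\gamma_i}\in(\Q^{m|n})^{\otimes r}$, where $W$ acts on the right by signed place permutations. If $a\in\U$ has weight $\gamma-\delta$, then $a\,t_\delta=t_\gamma\,\Phi(\Psi(a)*1_\delta)$ \cite[Corollary~3.11]{Y}.
\end{itemize}

Fix $\gamma,\delta$. Call $w$ \emph{saturated} if it is the longest element of $W_\gamma^+wW_\delta^+$. A \emph{negative descent} of $w$ is a left descent in $W_\gamma^-$ or a right descent in $W_\delta^-$.

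A saturated $w$ without negative descents is decreasing on the positive blocks of $\delta$ and increasing on the negative ones, and likewise for $w^{-1}$ and $\gamma$. Such a $w$ is determined by $A=\Mat_{\gamma,\delta}(w)$, and it exists exactly when $A$ is admissible. We denote it by $w_A$. The coset $W_\gamma^+w_AW_\delta^+$ consists of all permutations with matrix $A$ and no negative descent. Counting inversions gives
\begin{equation}\label{eq:length}
\ell(w_A)=b_\delta+\inv(A),\qquad
\inv(A)=\sum_{j<l}\ \sum_{i>k\ \text{or}\ i=k\le m}a_{ij}a_{kl}.
\end{equation}

The saturated $w$ index the $G$-orbits in $M_\gamma\times M_\delta$. The variety $T^*M_\gamma\times_\N T^*M_\delta$ is the disjoint union of the conormal bundles of these orbits, up to a sign in the second factor. Let $\Sigma_w$ be the closures of these bundles. Then $Z_w$ is the inverse image of $\Sigma_w$ under the smooth projection $V_\gamma\times V_\delta\to T^*M_\gamma\times T^*M_\delta$.

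\begin{lemma}\label{lem:comp}
Let $w$ be saturated. If $w=w_A$, then $\Sigma_w$ meets $\varpi^{-1}(U_\gamma)\times\varpi^{-1}(U_\delta)$ and
$$
e_\gamma\,\kappa([Z_w])\,e_\delta=(-1)^{b_\delta}g_\gamma\,\Phi(\cl A).
$$
If $w$ has a negative descent, the left side is zero.
\end{lemma}
\begin{proof}
Let $\mathsf P^\circ_\gamma$ be the class of $V_\gamma$ in $T^*M_\gamma\times_\N T^*\B$, with transpose $\mathsf I_\gamma^\circ$. Convolution with these classes over $T^*M_\gamma$ is smooth pullback to $V_\gamma$, so $[Z_w]=\mathsf I^\circ_\gamma*[\Sigma_w]*\mathsf P^\circ_\delta$. By (Y2), applied with all blocks positive, $\mathsf P^\circ_\gamma*\mathsf I^\circ_\gamma$ is $(-1)^{b_\gamma}g_\gamma$ times the identity. Also $\mathsf P_\gamma$ and $\mathsf I_\delta$ are the pushforwards of $\mathsf P_\gamma^\circ$ and $\mathsf I_\delta^\circ$ by $\varpi$. Hence
$$
\mathsf P_\gamma*[Z_w]*\mathsf I_\delta=(-1)^{b_\gamma+b_\delta}g_\gamma g_\delta\,(\varpi\times\varpi)_*[\Sigma_w].
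$$
Suppose $(a,a+1)$ is a negative descent of $w$. At every point of $Z_w$, the corresponding flag satisfies $xF_{a+1}\subset F_{a-1}$, so $x$ is not regular on that block. Then the pushforward vanishes by (Y1).

For admissible $A$, by (Y1) some $\Sigma_w$ maps birationally onto $\overline{Z_A}$ and meets the open set in the statement. This $w$ has matrix $A$ and no negative descent, so $w=w_A$. Now apply (Y3).
\end{proof}

By Lemma~\ref{lem:ch}(3) and a dimension count, the $C_w$ with $w$ saturated form a basis of the elements of $\Q W$ which transform by the sign under $W_\gamma^+$ on the left and $W_\delta^+$ on the right. For admissible $A$ with $\ro(A)=\gamma$ and $\co(A)=\delta$, we may therefore write
\begin{equation}\label{eq:theta}
\theta_A:=\sum_{y\in W_\gamma^+w_AW_\delta^+}\sgn(y)\,y=\sum_{w\text{ saturated}}\mu(A,w)\sgn(w)\,C_w .
\end{equation}
Put $\mu(A,B)=\mu(A,w_B)$. By \eqref{eq:C}, $\mu(A,A)=1$, and $\mu(A,B)=0$ unless $B\le A$. We set $\theta_A=0$ and $\mu(A,B)=0$ if $A$ has a negative entry.

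\subsection{The negative blocks}

\begin{proposition}\label{prop:negative}
Let $A,B$ be admissible. Then $\mu(A\sh{0,q},B\sh{0,q})$ is independent of $q$ when all $q_j$ are large and even.
\end{proposition}
\begin{proof}
We may assume that $A$ and $B$ have the same row sums $\gamma$ and column sums $\delta$. Split the positive blocks of $\gamma$ and $\delta$ into blocks of size one, and keep the negative blocks. Write $\check y$ for the matrix of $y$ with respect to these two compositions. Since $w_B$ has no negative descent, it is the shortest permutation with matrix $\check w_B$. Applying \eqref{eq:spec} to \eqref{eq:theta} gives
$$
\mu(A,B)=\sum_{y\in W_\gamma^+w_AW_\delta^+}\sgn(y)\sgn(w_B)\,\nu(\check y,\check w_B).
$$
Now replace $A,B$ by $A\sh{0,q},B\sh{0,q}$. The groups $W_\gamma^+$, $W_\delta^+$ and the number of terms do not change. Each of the matrices $\check y$, $\check w_B$ is translated by $q$ along the set $\Gamma$ of the $n$ negative diagonal positions. For even $q$ the signs do not change, by \eqref{eq:length}. Apply Proposition~\ref{prop:imm} to each term.
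\end{proof}

\subsection{The positive blocks}
Assume $m\ge1$. For $\pi\in\fS_m$ put $P_\pi=\sum_{a\le m}E_{\pi(a),a}$.

\begin{proposition}\label{prop:positive}
Let $B$ be admissible with $b_{ii}\ge n$ for all $i\le m$, and put $B^+=B\sh{1,0}$. Then, for all $A\in\tM$,
$$
\mu(A,B^+)=\sum_{\pi\in\fS_m}\sgn(\pi)\,\mu(A-P_\pi,B).
$$
\end{proposition}
\begin{proof}
Let $\gamma=\ro(B^+)$, $\delta=\co(B^+)$ and $V=\C^r$ with $r=|\gamma|$. Let $\Sigma^\circ$ be the complement in $T^*M_\gamma\times_\N T^*M_\delta$ of all $\Sigma_w$ with $w\ne w_{B^+}$. It is a smooth dense open subset of $\Sigma_{w_{B^+}}$.

We first show that a general point $(x,F,F')\in\Sigma^\circ$ is a direct sum. By Lemma~\ref{lem:comp}, $x$ is regular on each negative block, so the $\C[x]$-module $V/F_m$ has at most $n$ generators. Since $x^mF_m=0$, the same holds for $x^mV$. Hence
$$
\dim(x^mV\cap\ker x)\le n .
$$
On the other hand, $\dim x^{m-1}(F_m\cap F'_m)\ge n+1$. Indeed, this is an open condition on the conormal bundle, so one example suffices. Choose a splitting $V=\bigoplus V_{ij}$ of the two flags. We have $\dim V_{ii}\ge n+1$ for $i\le m$, and we take $x$ to consist of $n+1$ Jordan chains along $V_{mm}\to\dots\to V_{11}$.

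As $x^{m-1}F_m\subset\ker x$, there is $v\in F_m\cap F'_m$ with $x^{m-1}v\notin x^mV$. Choose a linear form $f$ with $f(x^mV)=0$ and $f(x^{m-1}v)=1$, and put
$$
V_1=\bigcap_{k<m}\ker(f\circ x^k),\qquad V_2=\operatorname{span}(v,xv,\dots,x^{m-1}v).
$$
Both spaces are stable under $x$. The matrix $(f(x^{k+l}v))_{0\le k,l<m}$ is invertible, so $V=V_1\oplus V_2$. For $i\le m$, the projection to $V_2$ maps $F_i$ and $F_i'$ into
$$
V_2\cap\ker x^i=x^{m-i}V_2\subset F_i\cap F'_i .
$$
The later members of both flags contain $V_2$. Thus both flags split, and they induce the same complete flag on $V_2$. Relative positions add in direct sums, so the summand $V_1$ gives a point of $\Sigma_{w_B}$.

Let $I$ contain one element of each positive block of $\gamma$, and $J$ one element of each positive block of $\delta$. The variety $Y_{w_B}\times Y_e$ over $\B_J$ lies in $V_\gamma\times V_\delta$. After conjugation and refinement of the flags, the splitting just found shows that it meets the inverse image of $\Sigma^\circ$. Its generic point therefore lies over $\Sigma^\circ$. So $w_{B^+}$ is the only saturated $w$ with $Y_{w_B}\times Y_e\subset Y_w$, and $Y_{w_{B^+}}$ is smooth at that generic point. By Lemma~\ref{lem:res}, the coefficient of $C_{w_B}\otimes C_e$ in $\res_{I,J}(\theta_A)$ is $\pm\mu(A,B^+)$, with a sign independent of $A$.

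We now compute this coefficient directly. The permutation $y'\times_{I,J}\pi$ has matrix $A$ and no negative descent if and only if $y'$ has matrix $A-P_\pi$ and no negative descent. Its sign is $\sgn(y')\sgn(\pi)$ times a sign depending only on $I,J$. Hence
$$
\res_{I,J}(\theta_A)=\pm\sum_\pi\sgn(\pi)\,\theta_{A-P_\pi}\otimes\pi .
$$
The coefficient of $C_e$ in $\pi$ is $1$, because the augmentation kills all other $C_w$ by Lemma~\ref{lem:ch}(3). This proves the formula up to a sign independent of $A$. For $A=B^+$ we have $A-P_\pi<B$ unless $\pi=e$, so both sides equal $1$. The sign is therefore $+$.
\end{proof}

\begin{corollary}\label{cor:poly}
For $A,B\in\tM$ there is $\mu_{A,B}\in\Q[p]$ such that $\mu(A\sh{p,q},B\sh{p,q})=\mu_{A,B}(p)$ whenever $p$ is large and all $q_j$ are large and even.
\end{corollary}
\begin{proof}
For $m=0$ this is Proposition~\ref{prop:negative}. Otherwise write
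$$
\det(\xi_{ij})_{i,j\le m}=\xi_{11}\cdots\xi_{mm}(1+\varrho),\qquad(1+\varrho)^k=\sum_Cd_C(k)\,\xi^C .
$$
Every monomial of $\varrho$ has positive degree in the off-diagonal variables. By the binomial theorem, each $d_C(k)$ is a polynomial in $k\ge0$. Choose $p_0$ with $b_{ii}+p_0\ge n$ for $i\le m$. Iterating Proposition~\ref{prop:positive} gives
$$
\mu(A\sh{p_0+k,q},B\sh{p_0+k,q})=\sum_Cd_C(k)\,\mu\bigl((A-C)\sh{p_0,q},B\sh{p_0,q}\bigr).
$$
A matrix $C$ which contributes has zero row sums and satisfies $0\le c_{ij}\le a_{ij}$ for $i\ne j$. So the sum is over a finite set independent of $k$ and $q$. By Proposition~\ref{prop:negative}, each multiplicity on the right is constant for large even $q$.
\end{proof}

\section{The enveloping superalgebra}\label{sec:env}

\subsection{Normally ordered products}
We use the normal ordering known as special symmetrization; compare \cite{Ols}. For homogeneous matrices $a,a_1,\dots,a_s\in\mathfrak{gl}_{m|n}$, define elements of $\U$ by $N()=1$ and
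$$
N(a,a_1,\dots,a_s)=a\,N(a_1,\dots,a_s)-\sum_t(-1)^{|a|(|a_1|+\dots+|a_{t-1}|)}N(a_1,\dots,aa_t,\dots,a_s),
$$
where $aa_t$ is the matrix product. Let $a^{(k)}$ denote $a$ acting on the $k$-th tensor factor, with the Koszul sign. By induction, $N(a_1,\dots,a_s)$ acts on every tensor power as $\sum a_1^{(k_1)}\cdots a_s^{(k_s)}$, summed over distinct $k_1,\dots,k_s$.

For $A\in\tM$, list the off-diagonal matrix units in a fixed order, with $E_{ij}$ repeated $a_{ij}$ times. Let $D_A$ be $N$ of this list, divided by $\prod_{i\ne j}a_{ij}!$. It has weight $\ro(A)-\co(A)$ and does not depend on the diagonal of $A$. Its leading term is a PBW monomial. Hence the $D_A$, for $A$ with zero diagonal, form a basis of $\U$ as a right module over $\Q[E_{11},\dots,E_{m+n,m+n}]$.

\begin{proposition}\label{prop:D}
Let $A$ be admissible with $\co(A)=\delta$. Then
\begin{equation}\label{eq:D}
\Psi(D_A)*1_\delta=\epsilon_A\,\frac{\prod_{j>m}\delta_j!}{\prod_{i,j>m}a_{ij}!}\,\sum_{B\le A}(-1)^{\inv(B)}\mu(A,B)\,\cl B,
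\end{equation}
where $\epsilon_A=\pm1$ is unchanged when an even number is added to a diagonal entry of $A$.
\end{proposition}
\begin{proof}
Put $\gamma=\ro(A)$, $\delta!=\prod_j\delta_j!$ and $A!=\prod_{i,j}a_{ij}!$. Consider the basis tensors having $a_{ij}$ factors $v_i$ in block $j$ of $\delta$. There are $\delta!/A!$ of them, and up to sign they form the $W_\delta$-orbit of $t_\gamma w_A$. The vector $D_At_\delta$ is their sum with coefficients $\pm1$, and it transforms under $W_\delta$ by $\chi_\delta$. Therefore
$$
D_At_\delta=\epsilon_A\,\frac{\delta!}{A!}\,t_\gamma w_Ae_\delta,
$$
where $\epsilon_A$ is the coefficient of $t_\gamma w_A$ in $D_At_\delta$. Adding $2$ to $a_{ii}$ inserts two adjacent factors $v_i\otimes v_i$ in $t_\gamma$, $t_\delta$ and $t_\gamma w_A$. If $v_i$ is odd, $w_A$ preserves the order of these two factors. So no Koszul sign changes, and neither does $\epsilon_A$. By (Y3),
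$$
\Phi(\Psi(D_A)*1_\delta)=\epsilon_A\,\frac{\delta!}{A!}\,e_\gamma w_Ae_\delta .
$$
Now apply $\tau$ to \eqref{eq:theta}, and multiply by $e_\gamma$ on the left and $e_\delta$ on the right. The coset has $g_\gamma g_\delta/\prod_{i,j\le m}a_{ij}!$ elements. Lemma~\ref{lem:comp} and \eqref{eq:length} give
$$
\frac{g_\delta}{\prod_{i,j\le m}a_{ij}!}\,e_\gamma w_Ae_\delta=\sum_B(-1)^{\inv(B)}\mu(A,B)\,\Phi(\cl B).
$$
Since $a_{ij}!=1$ for $\widehat i\ne\widehat j$, the last two equations yield \eqref{eq:D}.
\end{proof}

\subsection{Chevalley generators}\label{sec:chevalley}
\begin{proof}[Proof of Theorem~\ref{thm:chevalley}]
Take $A=\gamma^{ij}$, so that $D_A=E_{ij}$ and $\co(A)=\gamma$. This matrix is minimal in $\tM$, so \eqref{eq:D} has a single term. The quotient of factorials is $\gamma_j^{\,\widehat j}$, and $\inv(A)=(1-\widehat i)\gamma_i$. The permutation $w_A$ preserves the order of the odd tensor factors. If $E_{ij}$ is odd, then $\{i,j\}=\{m,m+1\}$, and the factor which it changes to produce $t_{\ro(A)}w_A$ is preceded only by even factors. Hence $\epsilon_A=1$.
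\end{proof}

\subsection{The limit algebra}\label{sec:limit}
Let $R$ be a commutative $\Q$-algebra and $\zeta\in R^{m+n}$. Following \cite[Chapter~23]{Lus93}, put
$$
\dot\U_R(\zeta)=\bigoplus_{\gamma,\delta\in\Z^{m+n}}\U_R\Big/\Bigl(\sum_i(E_{ii}-\gamma_i-\zeta_i)\U_R+\sum_i\U_R(E_{ii}-\delta_i-\zeta_i)\Bigr),
$$
with the product induced from $\U_R=\U\otimes R$ and with idempotents $\mathbf 1_\gamma$. The modified enveloping superalgebra is $\dot\U=\dot\U_\Q(0)$. The basis $D_A$ of $\U$ shows that the elements $D_A\mathbf 1_{\co(A)}$, $A\in\tM$, form an $R$-basis of $\dot\U_R(\zeta)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\zeta=(p,\dots,p,q_{m+1},\dots,q_{m+n})$. For $A,B\in\tM$ with $\co(A)=\delta$, put
$$
t_{A,B}=\epsilon_A(-1)^{\inv(B)}\mu_{A,B}(p)\prod_{j>m}\frac{(a_{jj}+q_j+1)(a_{jj}+q_j+2)\cdots(\delta_j+q_j)}{\prod_{i>m,\,i\ne j}a_{ij}!}.
$$
Here $\epsilon_A$ is computed from any admissible even shift of $A$. We have $t_{A,B}=0$ unless $B\le A$, and $t_{A,A}$ is a unit of $\R$. Each set $\{B\in\tM\mid B\le A\}$ is finite by Proposition~\ref{prop:imm}. So there is a unique homogeneous $\R$-basis $\{[A]\}$ of $\dot\U_\R(\zeta)$ with
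\begin{equation}\label{eq:basis}
D_A\mathbf 1_{\co(A)}=\sum_{B\le A}t_{A,B}\,[B].
\end{equation}
Let $f_{A,B}^C\in\R$ be its structure constants.

Give $p,q$ nonnegative integer values. Then $a\mathbf 1_\gamma\mapsto\Psi(a)*1_{\gamma+\zeta}$ defines a homomorphism
$$
\dot\U_{\Q[p,q]}(\zeta)\longrightarrow\bigoplus_r\bS(r),
$$
where $1_\gamma=0$ if $\gamma$ has a negative entry. A given product $[A][B]=\sum f_{A,B}^C[C]$ involves finitely many instances of \eqref{eq:basis}, and hence finitely many denominators $q_j+k$. For large $q$, the homomorphism extends to the ring in which these are inverted.

Let $p,q$ be large and even. By Corollary~\ref{cor:poly} and Proposition~\ref{prop:D}, the classes $\cl{B\sh{p,q}}$ satisfy the specializations of these instances of \eqref{eq:basis}. By triangularity, each $[C]$ involved maps to $\cl{C\sh{p,q}}$. This proves the identity in (1). The $f_{A,B}^C$ are unique because the large even points are Zariski dense.

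Consequently $\bK\simeq\dot\U_\R(\zeta)$, and $\bK$ is associative. For $\varepsilon\notin\Z$ no denominator vanishes at $q_j=\varepsilon$, so
$$
\bK_\varepsilon\simeq\dot\U_\Q(-\varepsilon,\dots,-\varepsilon,\varepsilon,\dots,\varepsilon).
$$
The supertrace is a character of $\mathfrak{gl}_{m|n}$. Hence $a\mapsto a+\varepsilon\operatorname{str}(a)$ extends to an automorphism of $\U$. It sends $E_{ii}-\gamma_i$ to $E_{ii}-\gamma_i-\zeta_i$, and so induces an isomorphism $\dot\U\to\bK_\varepsilon$. This proves (2).

The map $a\mapsto\sum_\gamma a\mathbf 1_\gamma$ is a homomorphism from $\U$ to the completion of $\dot\U$. It is injective, because the $D_A$ form a basis over $\Q[E_{ii}]$ and a polynomial vanishing on $\Z^{m+n}$ is zero. For the minimal matrices $\diag(\gamma)$ and $\gamma^{ij}$, equation \eqref{eq:basis} has one term. It reads
$$
\mathbf 1_\gamma=[\diag(\gamma)],\qquad E_{ij}\mathbf 1_\gamma=(-1)^{(1-\widehat i)\gamma_i}(\gamma_j+q_j)^{\widehat j}\,[\gamma^{ij}],
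$$
as in Section~\ref{sec:chevalley}. This proves (3).
\end{proof}

\begin{remark}\label{rem:sharp}
Let $m=n=1$ and $\gamma=(a,b)$ with $b\ge1$. Put $\mathsf e=\cl{\gamma^{12}}$, and let $\mathsf f$ be the class of the transposed matrix. By Theorem~\ref{thm:chevalley}, $\Psi(E_{12})*1_{(a,b)}=(-1)^ab\,\mathsf e$ and $\Psi(E_{21})*1_{(a+1,b-1)}=\mathsf f$. Since $E_{12}E_{21}E_{12}=(E_{11}+E_{22})E_{12}$,
$$
\mathsf e*\mathsf f*\mathsf e=(-1)^a\,\frac{a+b}{b}\,\mathsf e .
$$
So the structure constants depend on both $p$ and $q$, and on the parity of $p$. Every integer value of $q$ is a pole of one of them. This is why we specialize along the supertrace and not at $p=q=0$.
\end{remark}

\section{Generalized Steinberg varieties}\label{sec:DR}

Now $G$ is any connected reductive group. Fix $\mathbf c=(P,\mathcal O)$, and factor the Springer resolution as
$$
\widetilde\N\xrightarrow{\ \eta\ }\widetilde\N_P=G\times^P(\N_L+\fn_P)\xrightarrow{\ \pi\ }\N .
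$$
The space $\widetilde\N_P$ is stratified by the smooth varieties $S_{\mathcal O'}=G\times^P(\mathcal O'+\fn_P)$, where $\mathcal O'$ runs over the nilpotent orbits of $L$. All strata have even dimension, and $E_{\mathbf c}=\overline{S_{\mathcal O}}$. Direct images are derived. We use three known facts.
\begin{itemize}
\item[(i)] The group $W_L$ acts on the perverse sheaf $\eta_*\Q[\dim\N]$, and the image of $f_{\mathbf c}$ is $\IC(E_{\mathbf c})$. On the Springer sheaf $\mathcal S=\pi_*\eta_*\Q[\dim\N]$ this induces the restriction of the action of $W$, and $\End(\mathcal S)=\Q W$ \cite[Section~2, in particular 2.13]{BM}.
\item[(ii)] For $x\in\N$, one has $2\dim(\pi^{-1}(x)\cap S_{\mathcal O'})\le\dim S_{\mathcal O'}-\dim G\cdot x$ \cite[Proposition~1.2]{Lus84}.
\item[(iii)] Springer fibers have no odd cohomology \cite{DLP}.
\end{itemize}

\begin{lemma}\label{lem:H0}
The complex $\pi_*\Q_{E_{\mathbf c}}[d_{\mathbf c}]$ lies in ${}^pD^{\le0}$, and the canonical map $\Q_{E_{\mathbf c}}[d_{\mathbf c}]\to\IC(E_{\mathbf c})$ identifies its perverse cohomology ${}^pH^0$ with $K_{\mathbf c}$.
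\end{lemma}
\begin{proof}
Let $\mathcal C$ be the cone of the canonical map. This map is an isomorphism on $S_{\mathcal O}$, and it is injective on all stalks in the lowest degree $-d_{\mathbf c}$. So $\mathcal C$ is supported on the boundary, and its stalks are quotients of those of $\IC(E_{\mathbf c})$. The fibers of $\eta$ are Springer fibers of $L$. By (i) and (iii), these stalks therefore lie in even degrees.

On a boundary stratum $S$, the stalks of $\IC(E_{\mathbf c})$ vanish in degrees $\ge-\dim S$. Since $\dim S$ is even, $\mathcal C|_S$ lies in degrees $\le-\dim S-2$. By (ii), the complex $R\Gamma_c(\pi^{-1}(x)\cap S,\mathcal C)$ lies in degrees $\le-\dim G\cdot x-2$. Thus $\pi_*\mathcal C\in{}^pD^{\le-2}$. The sheaf $K_{\mathbf c}=f_{\mathbf c}\mathcal S$ is perverse, so the long exact sequence of perverse cohomology gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DR}]
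Let $\pi'$ be the map attached to $\mathbf c'$, and let $\omega$ denote dualizing complexes. Adjunction and proper base change give, with no smoothness assumption,
$$
H^{\BM}_{d_{\mathbf c}+d_{\mathbf c'}}(E_{\mathbf c}\times_\N E_{\mathbf c'};\Q)=\Hom\bigl(\pi'_*\Q_{E_{\mathbf c'}}[d_{\mathbf c'}],\ \pi_*\omega_{E_{\mathbf c}}[-d_{\mathbf c}]\bigr).
$$
By Lemma~\ref{lem:H0}, the first argument lies in ${}^pD^{\le0}$ and has ${}^pH^0=K_{\mathbf c'}$. By its Verdier dual, the second lies in ${}^pD^{\ge0}$ and has ${}^pH^0=K_{\mathbf c}$. The right side is therefore $\Hom(K_{\mathbf c'},K_{\mathbf c})$. By (i), this is
$$
\Hom(f_{\mathbf c'}\mathcal S,f_{\mathbf c}\mathcal S)=f_{\mathbf c}\,\Q W\,f_{\mathbf c'},
$$
and composition of morphisms corresponds to multiplication in $\Q W$.
\end{proof}

\begin{thebibliography}{Lus93}
\bibitem[BKN]{BKN} P.~Baumann, J.~Kamnitzer and A.~Knutson, \emph{The Mirkovi\'c--Vilonen basis and Duistermaat--Heckman measures}, Acta Math. 227 (2021), 1--101.
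\bibitem[BLM]{BLM} A.~Beilinson, G.~Lusztig and R.~MacPherson, \emph{A geometric setting for the quantum deformation of $GL_n$}, Duke Math. J. 61 (1990), 655--677.
\bibitem[BM]{BM} W.~Borho and R.~MacPherson, \emph{Partial resolutions of nilpotent varieties}, Ast\'erisque 101--102 (1983), 23--74.
\bibitem[Bri]{Bri} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997), 225--267.
\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.
\bibitem[DLP]{DLP} C.~De Concini, G.~Lusztig and C.~Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988), 15--34.
\bibitem[DR1]{DR1} J.~M.~Douglass and G.~R\"ohrle, \emph{Homology of generalized Steinberg varieties and Weyl group invariants}, Trans. Amer. Math. Soc. 360 (2008), 5959--5998.
\bibitem[DR2]{DR2} J.~M.~Douglass and G.~R\"ohrle, \emph{The Steinberg variety and representations of reductive groups}, J. Algebra 321 (2009), 3158--3196.
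\bibitem[DG]{DG} J.~Du and H.~Gu, \emph{A realization of the quantum supergroup $U(\mathfrak{gl}_{m|n})$}, J. Algebra 404 (2014), 60--99.
\bibitem[EG]{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.
\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Semicanonical bases and preprojective algebras}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 193--253.
\bibitem[Gin]{Gin} V.~Ginzburg, \emph{Lagrangian construction of the enveloping algebra $U(\mathfrak{sl}_n)$}, C. R. Acad. Sci. Paris S\'er. I 312 (1991), 907--912.
\bibitem[Lus84]{Lus84} G.~Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984), 205--272.
\bibitem[Lus93]{Lus93} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.
\bibitem[McN]{McN} K.~McNulty, \emph{Hook monomial immanants are Kazhdan--Lusztig positive}, arXiv:2610.39021.
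\bibitem[Ols]{Ols} G.~Olshanski, \emph{Generalized symmetrization in enveloping algebras}, Transform. Groups 2 (1997), 197--213.
\bibitem[RS]{RS} B.~Rhoades and M.~Skandera, \emph{Kazhdan--Lusztig immanants and products of matrix minors}, J. Algebra 304 (2006), 793--811.
\bibitem[Ros]{Ros} W.~Rossmann, \emph{Equivariant multiplicities on complex varieties}, Ast\'erisque 173--174 (1989), 313--330.
\bibitem[Y]{Y} Y.~Yang, \emph{Lagrangian construction of the enveloping superalgebra $U(\mathfrak{gl}_{m|n})$}, arXiv:2611.28832.
\end{thebibliography}
\end{document}
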